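\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\ta}{\widetilde a}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A square-root error term and a phase transition\\ in the enumeration of unlabelled $k$-gonal 2-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Labelle, Lamathe and Leroux showed that, for fixed $k$, the number of unlabelled $k$-gonal 2-trees with $n$ polygons is asymptotic to $c\beta^nn^{-5/2}$. We give an integral formula for this number with error at most $3\beta^{n/2}$, for all $k\ge3$ and $n\ge1$. The exponent is optimal for non-oscillating main terms. We also count asymptotically the 2-trees having a reflection: their growth constant is $\sqrt\beta$, except for $k=4,6,8$, where it is larger. We deduce a complete asymptotic expansion, uniform in the whole range $k\ge3$, $n\ge4$.
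\end{abstract}

\section{Introduction}
A \emph{$k$-gonal 2-tree}, where $k\ge3$, is a graph grown from a single edge by repeatedly gluing a new $k$-gon along an edge already present. With $n$ polygons it has $m=pn+1$ edges, where $p=k-1$. Its edges can be directed in exactly two ways so that all polygons become directed cycles, and such a choice makes the 2-tree \emph{oriented}. We call a 2-tree \emph{achiral} if some automorphism exchanges its two orientations. Let $\ta_n$, $\ta_{o,n}$ and $s_n$ count the unlabelled $k$-gonal 2-trees with $n$ polygons which are, respectively, arbitrary, oriented and achiral. Then
\begin{equation}\label{half}
\ta_n=\tfrac12(\ta_{o,n}+s_n).
\end{equation}

The subject goes back to Otter's enumeration of trees \cite{Otter}, which plays the role of the case $k=2$. Unlabelled 2-trees ($k=3$) were counted by Harary and Palmer \cite{HP}, and asymptotically by Fowler, Gessel, Labelle and Leroux \cite{FGLL}. In 2003, Labelle, Lamathe and Leroux \cite{LLL} found the generating series for every $k$. Their main asymptotic result is that, for fixed $k$,
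\begin{equation}\label{old}
\ta_n\sim\tfrac12\ta_{o,n}\sim\tfrac12\overline\alpha\,\beta^nn^{-5/2},\qquad n\to\infty,
\end{equation}
where $\overline\alpha$ and $\beta$ depend on $k$. They also expanded $1/\beta$ in powers of $1/p$.

Ten years later, Gainer-Dewar \cite{GD} extended the exact enumeration to polygons of mixed sizes. The same constant $\beta$ governs the unlabelled $p$-trees, which were counted by Gainer-Dewar and Gessel \cite{GG} and analyzed by Drmota and Jin \cite{DJ} and by Jin and Stufler \cite{JS}. Complete expansions in powers of $1/n$, for a fixed family of trees, are due to Finch \cite{Finch} and Genitrini \cite{Gen}. Any truncation of such an expansion leaves an error which is smaller than the main term only by a power of $n$.

Here we replace the error $o(\beta^nn^{-5/2})$ of (\ref{old}) by an explicit bound of order $\beta^{n/2}$. The main terms are two real integrals $I_n$ and $J_n$, defined in (\ref{In}) and (\ref{Jn}). The second one is zero unless $k\in\{4,6,8\}$.

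\begin{theo}\label{main}
For all $k\ge3$ and $n\ge1$,
\begin{equation}\label{sqrt}
\bigl|\ta_n-\tfrac12(I_n+J_n)\bigr|\le3\beta^{n/2}.
\end{equation}
Moreover, for every $k\ge3$ and every convergent series $\sum E_nx^n$ which continues analytically along the whole negative axis,
\begin{equation}\label{opt}
\limsup_{n\to\infty}|\ta_n-E_n|^{1/n}\ge\sqrt\beta .
\end{equation}
\end{theo}

The lower bound applies to $E_n=\frac12(I_n+J_n)$, to the moments of any finite signed measure with compact support in $[0,\infty)$, and to any finite sum of terms $c\gamma^nn^{-\alpha}$ with $\gamma>0$. We also obtain a square-root error term for ordinary trees (Proposition~\ref{oriented}).

Next we sharpen each of the two equivalences in (\ref{old}). Theorem~\ref{achiral} gives the asymptotic value of the error $\frac12s_n$ in the first one. For fixed $k$,
\[
s_n\asymp\begin{cases}\sigma^{-n}n^{-5/2},\quad\sqrt\beta<1/\sigma<\beta,&\text{if }k=4,6,8,\\ \beta^{n/2}n^{-3/2}&\text{otherwise.}\end{cases}
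\]
The exceptional values are the even $k$ with $k-1<e^2$. Theorem~\ref{uniform} gives an expansion to all orders, beginning with
\[
\ta_n=\frac{m^{n-2}}{2\,n!}\,\kappa^{3/2}\omega(\xi)^m\Bigl(1+O\Bigl(\frac1m\Bigr)\Bigr),\qquad k\ge3,\ n\ge4,
\]
where $\kappa$ and $\omega(\xi)$ depend only on $k$. Neither the error $O(1/m)$ nor the range $n\ge4$ can be improved.

Section 2 continues the series of rooted 2-trees beyond its disc of convergence. Sections 3 and 4 treat oriented and unoriented 2-trees and prove Theorem~\ref{main}. Section 5 contains the asymptotic consequences. Implied constants are absolute unless we say otherwise.

Our main tool is Cauchy's formula on a slit disc. Call a convergent real power series $f$ \emph{admissible up to $L$} if it extends holomorphically to the half-disc $|x|<L$, $\im x>0$, and continuously to its closure, with real values on $[-L,0]$. After reflection in the real axis, Cauchy's formula gives
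\begin{equation}\label{cauchy}
\Bigl|[x^n]f-\frac1\pi\int_0^L\im f(x+i0)\,\frac{dx}{x^{n+1}}\Bigr|\le L^{-n}\max_{|x|=L}|f(x)|.
\end{equation}
The integrand vanishes near $0$.

We also use the tree function $A(v)=ve^{A(v)}$, which equals $-W_0(-v)$ in terms of Lambert's function; see \cite{W}. It maps $\mathbb C\setminus[1/e,\infty)$ conformally onto $\{\alpha+i\theta:|\theta|<\pi,\ \alpha<\theta\cot\theta\}$, sends the upper half-plane into itself, and extends continuously to each side of the cut, with
\begin{equation}\label{cut}
A(v+i0)=\theta\cot\theta+i\theta\quad\text{for}\quad v=\frac{\theta}{\sin\theta}e^{-\theta\cot\theta},\quad0\le\theta<\pi.
\end{equation}
For $0<t\le1$, put
\[
F_t(y)=e^{ty}\Bigl(1-\frac{ty}{1+t}\Bigr),\qquad G_t(v)=F_t(A(v)),\qquad\rho_t(v)=\frac1\pi\im G_t(v+i0).
\]
Thus $\rho_t(v)=0$ for $v\le1/e$ and, in the parametrization (\ref{cut}),
\[
\rho_t(v)=\frac{e^{t\theta\cot\theta}}{\pi(1+t)}\bigl((1+t-t\theta\cot\theta)\sin t\theta-t\theta\cos t\theta\bigr).
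\]
Integrals along this cut, like the one in (c) below, are well known in the theory of Lambert's function; see Kalugin, Jeffrey and Corless \cite{KJC}.

\begin{lem}\label{kernel}
Let $0<t\le1$ and $\lambda_t(\eta)=\rho_t(e^{\eta-1})$ for $\eta\ge0$.
\begin{itemize}
\item[(a)] We have $|G_t|\le1.7$, and $|G_t|\le1.25$ if $t\le\frac12$. Also $G_t(v)=1+O(t^2|v|+t^2|v|^2)$.
\item[(b)] We have $|\lambda_t'|\le et^2$. For small $\eta$, $\lambda_t(\eta)=t^2\eta^{3/2}\mu(\eta,t)$, where $\mu$ is holomorphic near $\{0\}\times[0,1]$ and
\[
\mu(0,t)=\frac{2\sqrt2}{3\pi}e^t,\qquad\mu(\eta,0)=\mu(0,0)\Bigl(1-\frac\eta{30}+O(\eta^2)\Bigr).
\]
\item[(c)] For $n\ge1$, $\int_0^\infty\lambda_t(\eta)e^{-n\eta}\,d\eta=t^2(n+t)^{n-2}e^{-n}/n!$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Write $y=A(v)=1-d+i\theta$. Then $d\ge1-\theta\cot\theta\ge\theta^2/3$, so
\[
|F_t(y)|^2=\frac{e^{2t}}{(1+t)^2}\,e^{-2td}\bigl((1+td)^2+t^2\theta^2\bigr)\le\frac{e^{2t}}{(1+t)^2}\Bigl(1+\frac{3t}{2e}\Bigr).
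\]
The right side increases with $t$, and this gives both numerical bounds. The last estimate follows from $\operatorname{Re}y\le1$, from $|y|=|ve^y|\le e|v|$, and from
\[
F_t'(y)=\frac{t^2}{1+t}e^{ty}(1-y).
\]

(b) For $y=A(e^{\eta-1}+i0)$ we have $dy/d\eta=y/(1-y)$. With $c=t\theta\cot\theta\le t$,
\begin{equation}\label{lambdaprime}
\pi\lambda_t'(\eta)=\frac{t^2}{1+t}\im(ye^{ty})=\frac{t^2e^c}{1+t}(\theta\cos t\theta+\theta\cot\theta\sin t\theta).
\end{equation}
The modulus is at most $t^2\theta e^c(1+|c|)/(1+t)\le\pi e^tt^2$. By (\ref{cut}), $\eta=\theta^2/2+\theta^4/36+\cdots$ is even in $\theta$. Hence $\theta=\sqrt{2\eta}\,(1-\eta/18+\cdots)$, with a convergent series in the parentheses. The right side of (\ref{lambdaprime}), divided by $t^2$, is an odd holomorphic function of $\theta$ which starts with $e^t\theta$ and reduces to $\theta$ at $t=0$. Integration gives (b).

(c) Lagrange inversion gives $[v^n]G_t=t^2(n+t)^{n-2}/n!$. Since $G_t$ is bounded, we can let $L\to\infty$ in (\ref{cauchy}).
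\end{proof}

\section{The series of oriented-edge rooted 2-trees}
From now on $t=1/p$, except where $t$ is declared to be a variable. In this section and the next we allow $k=2$. The species $B$ of 2-trees rooted at an oriented edge satisfies $B=E(XB^p)$ \cite[Section 2]{LLL}. In words, a $B$-structure is a set of \emph{pages}, a page being a $B$-structure whose root edge lies on exactly one polygon. Let $b(x)$ count the unlabelled $B$-structures, and put
\[
u(x)=px\,b(x)^p,\qquad h(x)=\sum_{j\ge2}\frac{u(x^j)}j,\qquad\omega=e^{th},\qquad w=px\,e^{h}.
\]
Then $tu$ counts the pages, and
\begin{equation}\label{bu}
b=\omega e^{tu},\qquad u=we^u,\qquad u=A(w).
\end{equation}
This way of writing a P\'olya series through $A$ is used in \cite[p.~477]{FS} and \cite{Gen} to obtain local expansions.

Let $\xi=\xi_p=1/\beta$ be the radius of convergence of $b$, and set
\[
r=\sqrt\xi,\qquad\kappa=1+\xi h'(\xi).
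\]
By \cite[Section 5]{LLL}, $0<\xi<1$ and $u(\xi)=1$. Therefore
\begin{equation}\label{char}
w(\xi)=1/e,\qquad ep\,\xi\,\omega(\xi)^p=1,\qquad\xi\le1/(ep).
\end{equation}
Since $u$ has nonnegative coefficients and $u(0)=0$,
\begin{equation}\label{ubound}
u(c\xi)\le c\quad(0\le c\le1),\qquad c\xi\,u'(c\xi)\le c\quad(0\le c\le\tfrac12),
\end{equation}
the second inequality because $nc^n\le c$. Summation yields
\begin{equation}\label{hbound}
h(x)\le\frac{x^2}{2\xi(1-x)}\quad(0\le x\le r),\qquad\xi h'(\xi)\le\frac\xi{1-\xi}<1.
\end{equation}
In particular $\xi\asymp t$, $\kappa=1+O(t)$, and
\begin{equation}\label{num}
\begin{array}{llll}
r<0.607,&h(r)<1.28,&h(\xi)<0.3&\text{ if }p=1,\\
r<0.43,&h(r)<0.88,&h(\xi)<0.12&\text{ if }p\ge2.
\end{array}
\end{equation}

The key fact is that, in the whole disc of convergence of $w$, only real points are mapped to the cut of $A$.

\begin{prop}\label{cont}
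If $0<|x|\le r$ and $\phi=\arg x\in(0,\pi)$, then
\begin{equation}\label{imbound}
\frac1j\im u(x^j)\ge-\frac\phi\pi\,r^{j-2},\qquad j\ge2.
\end{equation}
The series $u$ is admissible up to $r$. Its continuation is $A(w(x))$, with boundary values $A(w(x)+i0)$ on the real axis.
\end{prop}
\begin{proof}
Since $|\sin n\phi|\le n\sin\phi$, a series $f$ with nonnegative coefficients satisfies
\begin{equation}\label{sin}
|\im f(x)|\le|x|f'(|x|)\sin\phi .
\end{equation}
For $|x|\le\xi$, this and (\ref{hbound}) show that the argument $\phi+\im h(x)$ of $w(x)$ lies in $(0,\pi)$. So $\im u\ge0$ on the closed upper half-disc of radius $\xi$.

Now let $|x|\le r$. If $j\phi\le\pi$, then $x^j$ belongs to that half-disc and (\ref{imbound}) holds. Otherwise $1/j<\phi/\pi$, and (\ref{imbound}) follows from $|u(x^j)|\le r^{j-2}$. Summing over $j$ and using (\ref{num}), we get
\[
0<\phi\Bigl(1-\frac1{\pi(1-r)}\Bigr)\le\phi+\im h(x)<\phi+\frac\pi2 .
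\]
Thus $w(x)\notin[0,\infty)$, and $\im w(x)>0$ when $\phi\le\pi/2$. As $w$ is continuous on $|x|\le r$ and negative on $[-r,0)$, the function $A(w)$ has the stated properties.
\end{proof}

To control the dependence on $k$, take $t$ as a variable and define formal series with nonnegative coefficients by
\begin{equation}\label{U}
U(z,t)=ze^{U(z,t)+H(z,t)},\qquad H(z,t)=\sum_{j\ge2}\frac{U(t^{j-1}z^j,t)}j .
\end{equation}
Then $u(x)=U(px,1/p)$, $h(x)=H(px,1/p)$ and $H=tz^2/2+O(t^2)$.

\begin{prop}\label{param}
The series $H$ converges, with $|H|\le0.3$, for $|z|\le\frac12$, $|t|\le1.02$. For $|v|<0.37$ and $|t|<1.02$, the equation $z=ve^{-H(z,t)}$ has a unique root $Z(v,t)$ in $|z|<\frac12$, and $Z$ is holomorphic. The function $\zeta(t)=Z(1/e,t)$ satisfies $\zeta(1/p)=p\xi_p$ for all $p\ge1$.
\end{prop}
\begin{proof}
Take $t=1.02$ and compute $U$ by iterating (\ref{U}) from $0$. The iterates increase coefficientwise to $U$. Suppose that an iterate is at most $c$ at a point $a\in(0,0.255]$. Then it is at most $c(ta)^{j-1}$ at $t^{j-1}a^j$. Since $\sum_{j\ge1}(ta)^{j-1}/j<1.16$, the next iterate is at most $ae^{1.16c}$ at $a$. Now $ae^{1.16c}\le c$ for $(a,c)=(t/4,0.42)$ and for $(a,c)=(t^2/8,0.16)$. Hence $U(a,t)\le c$ in both cases, and
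\[
H(\tfrac12,1.02)\le0.21+0.16\sum_{j\ge3}\frac{0.51^{j-3}}j<0.21+0.16\cdot0.56<0.3 .
\]
As $0.37e^{0.3}<\frac12$, Rouch\'e's theorem gives a unique root. It is simple, hence holomorphic in $(v,t)$. Finally $1/e<0.37$, and by (\ref{char}) the root at $(1/e,1/p)$ is $p\xi_p$.
\end{proof}

\section{Oriented $k$-gonal 2-trees}
According to \cite[Section 3]{LLL}, the generating series of the numbers $\ta_{o,n}$ is $b-\frac pkxb^k+C$, where
\[
C(x)=\frac xk\sum_{d\mid k,\ d>1}\varphi(d)\,b(x^d)^{k/d}
\]
and $\varphi$ is Euler's function. For $k=2$ this is Otter's series for trees with $n$ edges. By (\ref{bu}), it can be written as
\begin{equation}\label{ao}
\ta_o(x)=\omega(x)G_t(w(x))+C(x).
\end{equation}
We define
\begin{equation}\label{In}
I_n=\int_\xi^{r}\omega(x)\,\rho_t(w(x))\,\frac{dx}{x^{n+1}} .
\end{equation}
This integral involves $b$ only at points where its series converges.

\begin{prop}\label{oriented}
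For $k\ge3$ and $n\ge1$ we have $|\ta_{o,n}-I_n|\le3\beta^{n/2}$. For ordinary trees ($k=2$) the same holds with $9$ in place of $3$. Furthermore, $\ta_{o,n}-I_n=O(t\beta^{n/2})$ for $n\ge2$.
\end{prop}
\begin{proof}
The series $C$ has nonnegative coefficients, and
\[
C(r)\le r\,b(\xi)^{k/2}=\sqrt t\,e^{t(1+h(\xi))/2}.
\]
This is less than $1$ if $p\ge2$, and less than $2$ if $p=1$. By Proposition~\ref{cont}, $\ta_o$ is admissible up to $r$, and the integral term of (\ref{cauchy}) is $I_n$. On $|x|=r$, Lemma~\ref{kernel}(a) and (\ref{num}) bound $|\omega G_t(w)|$ by $1.25e^{0.44}<2$ if $p\ge2$, and by $1.7e^{1.28}<7$ if $p=1$. This proves the explicit bounds.

On the same circle, $\omega=1+O(t)$ and $w=O(\sqrt p)$. So $\omega G_t(w)=1+O(t)$, by Lemma~\ref{kernel}(a). Also $b(x^d)^{k/d}=1+O(r^{d-2}/d)$ by (\ref{ubound}), whence $C(x)=px/k+O(t)$. It remains to apply (\ref{cauchy}) to $\ta_o(x)-1-px/k$.
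\end{proof}

\section{Unoriented $k$-gonal 2-trees}
Let $k\ge3$. In view of (\ref{half}), we have to study $s(x)=\sum s_nx^n$, where $s_0=1$. We first put the results of \cite[Section 4]{LLL} in a compact form. Let $S$, $P$ and $Q=\sum q_nx^n$ count, respectively, the unlabelled $B$-structures, pages and polygon-rooted oriented 2-trees which are fixed by orientation reversal. Put
\[
D(x)=b(x^2)^{1/2},\qquad R(x)=x\,b(x^2)^{p/2},\qquad g(x)=\sum_{j\ge3,\ j\text{ odd}}\frac{P(x^j)}j .
\]
A fixed $B$-structure is a multiset of fixed pages and of mirror pairs of non-fixed pages. This and the Dissymmetry Theorem give
\[
S=\exp\sum_{j\ge1}\frac1j\Bigl(P(x^j)+\frac{tu(x^{2j})-P(x^{2j})}2\Bigr)=De^{P+g},\qquad s=S+Q-PS .
\]
The remaining formulas of \cite{LLL} depend on the possible axes of a polygon:
\[
\begin{array}{lll}
P=R,&Q=PS&\quad(k\text{ odd}),\\[2pt]
P=RS/D,&Q=\frac12(PS+RD)&\quad(k\text{ even}).
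\end{array}
\]

The series $D$ and $R$ have nonnegative coefficients, with $R(r)=\sqrt t$ and $D(r)\le e^{0.56t}$. Since $P\le tu$ coefficientwise, (\ref{ubound}) gives
\begin{equation}\label{gbound}
g(x)\le\frac{tx^3}{3\xi(1-x^2)}\quad(0\le x\le\xi^{1/3}),\qquad rg'(r)\le\frac{tr}{1-r^2}.
\end{equation}

\subsection{Case $k$ odd}
Here we set $J_n=0$. The formulas above reduce to
\begin{equation}\label{sodd}
s=De^{R+g},\qquad Q=RDe^{R+g}.
\end{equation}

\begin{prop}\label{odd}
If $k$ is odd, then $s_n\le3\beta^{n/2}$.
\end{prop}
\begin{proof}
By (\ref{gbound}), $g(r)<0.09$. So $s_nr^n\le s(r)\le e^{0.28+0.71+0.09}<3$.
\end{proof}

\subsection{Case $k$ even}
Now the axis of a reflection can enter a polygon by one edge and leave it by the opposite edge, and $P$ satisfies a tree equation of its own. With $V=Re^g$, it reads $P=Ve^P$. Hence
\begin{equation}\label{seven}
P=A(Re^g),\qquad s=D\Bigl(e^gG_1(Re^g)+\frac R2\Bigr),\qquad Q=\frac D2\bigl(e^gPe^P+R\bigr).
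\end{equation}
As for any composition of singular series (see \cite[Section VI.9]{FS}), we must decide whether $V$ reaches the singularity $1/e$ of $A$ before $x$ reaches $r$.

\begin{prop}\label{threshold}
If $k\ge10$ is even, then $V(r)<0.35<1/e$. If $k\in\{4,6,8\}$, the equation $V(\sigma)=1/e$ has a unique root in $(0,r)$, and $\sigma>\xi$.
\end{prop}
\begin{proof}
For $p\ge3$ we have $r<0.351$, so (\ref{gbound}) gives $g(r)<0.045$. Thus
\[
p^{-1/2}\le V(r)<p^{-1/2}e^{0.045}.
\]
The upper bound is less than $0.35$ for $p\ge9$. The lower bound exceeds $1/e$ for $p\le7$. Finally, $V$ is increasing and $V(\xi)\le\xi e^{h(\xi)}=t/e<1/e$.
\end{proof}

We set $J_n=0$ for $k\ge10$, and
\begin{equation}\label{Jn}
J_n=\int_\sigma^rD(x)e^{g(x)}\rho_1(V(x))\,\frac{dx}{x^{n+1}},\qquad k=4,6,8 .
\end{equation}

\begin{prop}\label{even}
If $k$ is even, then $P$, $s$ and $Q$ are admissible up to $r$, and $|s_n-J_n|\le3\beta^{n/2}$.
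\end{prop}
\begin{proof}
Let $0<|x|\le r$ and $\phi=\arg x\in(0,\pi)$. The series
\[
\log\frac{V(x)}x=\sum_{j\ge2,\ j\text{ even}}\frac{u(x^j)}j+g(x)
\]
has modulus at most $h(r)<\pi/2$. By (\ref{imbound}), (\ref{sin}) and (\ref{gbound}), its imaginary part is at least $-\phi(1/\pi+tr)/(1-r^2)>-\phi$. So $V(x)$ has an argument in $(0,\phi+\pi/2)$. As in Proposition~\ref{cont}, $P=A(V)$ is then admissible up to $r$, with boundary values $A(V(x)+i0)$. Hence so are $s$ and $Q$. For $f=s$, the integral term of (\ref{cauchy}) is $J_n$, and on $|x|=r$ we have
\[
|s|\le e^{0.19}\bigl(1.7e^{0.045}+0.29\bigr)<3.\qedhere
\]
\end{proof}

Inequality (\ref{sqrt}) now follows from (\ref{half}) and Propositions~\ref{oriented}, \ref{odd} and \ref{even}.

\subsection{Optimality of the exponent}
The series $\ta(x)=\sum\ta_nx^n$ contains several terms which are singular at $-r$, all through $u(x^2)$. We must exclude a cancellation between them. Replace $u(x^2)$ by a new variable $y$, and put
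\[
\widehat R=xe^{(y+h(x^2))/2},\qquad\widehat D=e^{t(y+h(x^2))/2},\qquad\widehat h=\frac y2+\sum_{j\ge3}\frac{u(x^j)}j .
\]
Define $\widehat s(x,y)$ and $\widehat Q(x,y)$ by substituting $\widehat R,\widehat D$ for $R,D$ in (\ref{sodd}) or (\ref{seven}), leaving $g$ unchanged. Setting $y=u(x^2)$ removes the hats.

\begin{prop}\label{sing}
For every $k\ge3$, the continuation of $\ta(x)$ along $(-r,0]$ is singular at $-r$.
\end{prop}
\begin{proof}
Let $\chi=1$ if $k$ is even and $\chi=0$ otherwise, and let $C_3$ be the part of $C$ with $d\ge3$. By (\ref{half}) and (\ref{ao}), $2\ta(x)=\Xi(x,u(x^2))$, where
\[
\Xi(x,y)=e^{t\widehat h}G_t(px\,e^{\widehat h})+\widehat s+\frac\chi k\widehat R\widehat D+C_3(x).
\]
This function is real-analytic for $-\xi^{1/3}<x<0$ and all real $y$, because $A$ is evaluated only at negative numbers.

For $-r<x<0$, the equation $ye^{-y}=w(x^2)$ has two positive roots, $u(x^2)<1$ and $y^*(x)>1$, both analytic in $x$. The maximum of $ye^{-y}$ is nondegenerate and $w'(\xi)>0$. So, for $x=-r+\tau^2$ with $\tau$ small, these roots are $Y(\tau)$ and $Y(-\tau)$, where $Y$ is holomorphic at $0$.

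Suppose that $\ta$ is regular at $-r$. Then $\Xi(-r+\tau^2,Y(\tau))$ is even in $\tau$. Hence $\Xi(x,y^*(x))=2\ta(x)$ near $-r$, and therefore on all of $(-r,0)$. In particular $\Xi(x,y^*(x))\to2$ as $x\to0^-$.

But in this limit $y^*\to\infty$. At $y=y^*$ we have $e^{t\widehat h}\sim\widehat D\sim e^{ty^*/2}$, and $\widehat R=-\sqrt{ty^*}$ since $\widehat R^2=tw(x^2)e^y$. If $k$ is odd, we use that $G_t>0$ on the negative axis to get
\[
\Xi\ge\widehat s+o(1),\qquad\widehat s\sim\exp\bigl(ty^*/2-\sqrt{ty^*}\bigr)\to+\infty .
\]
If $k$ is even, we use that $G_t$ and $G_1$ are bounded to get
\[
\Xi=\widehat D\Bigl(\Bigl(\frac12+\frac1k\Bigr)\widehat R+O(1)\Bigr)\to-\infty .
\]
Both cases are contradictory.
\end{proof}

If (\ref{opt}) failed, then $\sum(\ta_n-E_n)x^n$ would converge in a disc of radius larger than $r$, and $\ta$ would be regular at $-r$. This completes the proof of Theorem~\ref{main}.

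\section{Asymptotics}
We begin with the achiral 2-trees, that is, with the difference $\ta_n-\frac12\ta_{o,n}=\frac12s_n$.

\begin{theo}\label{achiral}
\textup{(i)} Let $k\in\{4,6,8\}$ and $\nu=\sigma V'(\sigma)/V(\sigma)$. Then $\sqrt\beta<1/\sigma<\beta$ and
\[
s_n=\frac{S(\sigma)\,\nu^{3/2}}{\sqrt{2\pi}}\,\sigma^{-n}n^{-5/2}\bigl(1+O(1/n)\bigr).
\]
\textup{(ii)} Uniformly for all other $k\ge3$, and for $n\ge2$ with $n\equiv\eps\pmod2$, $\eps\in\{0,1\}$,
\[
s_n=\gamma_\eps\sqrt{\frac\kappa\pi}\;\beta^{n/2}n^{-3/2}\bigl(1+O(1/n)\bigr),\qquad\gamma_\eps=\sum_{j\equiv\eps\ (2)}(q_j+ts_j)r^j .
\]
Here $\gamma_0\asymp1/k$ and $\gamma_1\asymp1/\sqrt k$.
\end{theo}
\begin{proof}
(i) Put $x=\sigma e^\eta$ in (\ref{Jn}). We have $\log(eV(x))=\nu\eta+O(\eta^2)$ and $S(\sigma)=D(\sigma)e^{1+g(\sigma)}$. So Lemma~\ref{kernel}(b) gives
\[
De^g\rho_1(V)=\frac{2\sqrt2}{3\pi}S(\sigma)(\nu\eta)^{3/2}(1+O(\eta)).
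\]
Integrate against $\sigma^{-n}e^{-n\eta}d\eta$, and use $\Gamma(5/2)=3\sqrt\pi/4$ and Propositions~\ref{threshold} and \ref{even}.

(ii) Consider $\widehat s$ for $|x|\le(1+\delta)r$ and $|y|\le1+\delta$, where $\delta>0$ is a small absolute constant. Since $|h|<1$ on a disc of radius $r>2\xi$, we have $h((1+\delta)^2\xi)=h(\xi)+O(\delta)$. Thus $|\widehat R|\le\sqrt t\,(1+O(\delta))$. By (\ref{gbound}), $g=O(t^{3/2})$. For even $k\ge10$, the estimate in Proposition~\ref{threshold} gives $|\widehat Re^g|\le0.36<1/e$ if $\delta$ is small enough. So $\widehat s$ and $\widehat Q$ are holomorphic in this domain. Using $G_1(v)=1+v/2+\cdots$ and $vG_1'(v)=\frac12A(v)e^{A(v)}$, we find for both parities of $k$ that
\begin{equation}\label{hat}
\widehat s=1+\widehat R+O(t),\qquad\partial_y\widehat s=\tfrac12(t\widehat s+\widehat Q).
\end{equation}
As $\widehat R$ is odd in $x$, we can write
\[
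\widehat s(x,y)=1+t\,\Phi_0(x^2/\xi,y)+\sqrt t\,(x/r)\,\Phi_1(x^2/\xi,y),
\]
where $\Phi_\eps(z,y)$ is holomorphic and $O(1)$ for $|z|,|y|\le1+\delta$, and real at real points. The series $s$ and $Q$ converge at $r$, and (\ref{hat}) at $(\pm r,1)$ gives
\[
t^{1-\eps/2}\,\partial_y\Phi_\eps(1,1)=\gamma_\eps/2 .
\]
Since $\gamma_0\ge ts_0=t$ and $\gamma_1\ge q_1r=r$, it follows that $\gamma_\eps\asymp t^{1-\eps/2}$.

Let $f_\eps(z)=\Phi_\eps(z,u(\xi z))$. For $|z|\le1+\delta'$ we have $|w(\xi z)|\le1/e+O(\delta')$, and $|A|\le1$ on $|v|\le1/e$. So $|u(\xi z)|\le1+\delta/2$ for a small absolute $\delta'>0$. By Proposition~\ref{cont}, $f_\eps$ is then admissible up to $1+\delta'$ and uniformly bounded. For $z=e^\eta>1$ we have $\log(ew(\xi z))=\kappa\eta+O(\eta^2)$. By (\ref{cut}), $u(\xi z+i0)$ has real part $1+O(\eta)$ and imaginary part $\sqrt{2\kappa\eta}\,(1+O(\eta))$. Therefore
\[
\im f_\eps(e^\eta+i0)=\partial_y\Phi_\eps(1,1)\sqrt{2\kappa\eta}+O(\eta^{3/2}).
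\]
For $n=2N+\eps$, formula (\ref{cauchy}) now yields
\[
s_nr^n=t^{1-\eps/2}[z^N]f_\eps=\frac{\gamma_\eps}2\sqrt{\frac\kappa{2\pi}}\,N^{-3/2}+O(t^{1-\eps/2}N^{-5/2}),
\]
which is (ii).
\end{proof}

\begin{rem}
The proof of (\ref{old}) in the arXiv version of \cite{LLL} states that the terms making up $s(x)$ have radius of convergence at least $\sqrt\xi$. Theorem~\ref{achiral} shows that, among all $k\ge3$, this fails exactly for $k=4,6,8$. The conclusion (\ref{old}) remains true, because $\sigma>\xi$.
\end{rem}

The transition is visible in the shape of the 2-trees. Call a polygon \emph{axial} if some orientation-reversing automorphism maps it to itself.

\begin{cor}
Fix $k$ and let $n\to\infty$. In a uniformly random unlabelled achiral $k$-gonal 2-tree with $n$ polygons, the mean number of automorphism orbits of axial polygons is asymptotic to $n/\nu$ if $k\in\{4,6,8\}$. It is bounded for all other $k$.
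\end{cor}
\begin{proof}
This mean is $q_n/s_n$. In case (i), equations (\ref{seven}) and (\ref{lambdaprime}) show that $\frac1\pi\im Q(x+i0)$ is obtained from $\frac1\pi\im s(x+i0)$ by replacing $\lambda_1$ with $\lambda_1'$. This multiplies the integrand in the proof of (i) by $\frac3{2\nu\eta}(1+O(\eta))$, and so $q_n\sim ns_n/\nu$. In case (ii) we have $\widehat Q=\widehat R+O(t)$, and the same proof gives $q_n=O(t^{1-\eps/2}\beta^{n/2}n^{-3/2})$.
\end{proof}

Table~\ref{tab} lists approximate values of the constants, obtained from truncated series. They are not used in the proofs.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$k$&$\beta$&$\sqrt\beta$&$1/\sigma$&$1/\nu$\\
\hline
4&8.356&2.891&3.370&0.58\\
6&13.786&3.713&3.844&0.32\\
8&19.219&4.384&4.388&0.06\\
\hline
\end{tabular}
\caption{The three exceptional values of $k$}\label{tab}
\end{table}

We can now let $k$ vary freely with $n$.

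\begin{theo}\label{uniform}
There are functions $d_1,d_2,\ldots$, analytic on $[0,\frac12]$, such that for each $N\ge0$, uniformly for $k\ge3$ and $n\ge4$,
\[
\ta_n=\frac{m^{n-2}}{2\,n!}\,\kappa^{3/2}\omega(\xi)^m\Bigl(1+\sum_{j=1}^N\frac{d_j(1/p)}{p\,n^j}+O_N\Bigl(\frac1{p\,n^{N+1}}\Bigr)\Bigr).
\]
Moreover, $d_1(0)=11/(3e^2)$.
\end{theo}
\begin{proof}
Put $x=\xi e^\eta$ in (\ref{In}). Then $I_n=\beta^n\int_0^\infty\Lambda(\eta)e^{-n\eta}d\eta$, where
\[
\Lambda(\eta)=\omega(\xi e^\eta)\lambda_t(\eta^*),\qquad\eta^*=\eta+h(\xi e^\eta)-h(\xi),
\]
for $\eta\le\eta_0=\frac12\log\beta$, and $\Lambda(\eta)=0$ for $\eta>\eta_0$. We compare $\Lambda$ with $K\lambda_t$, where $K=\omega(\xi)\kappa^{3/2}=1+O(t)$. By Lemma~\ref{kernel}(c) and (\ref{char}),
\[
M_n:=K\beta^n\int_0^\infty\lambda_t(\eta)e^{-n\eta}d\eta=\frac{m^{n-2}}{n!}\,\kappa^{3/2}\omega(\xi)^m .
\]
By Stirling's formula, $M_n\asymp t^2\beta^nn^{-5/2}$. The ratio of these two quantities has a uniform expansion in powers of $1/n$, with constant term $Ke^t/\sqrt{2\pi}$.

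For small $\eta$, Lemma~\ref{kernel}(b) gives
\[
\Lambda(\eta)-K\lambda_t(\eta)=t^2\eta^{3/2}\Bigl[\omega(\xi e^\eta)(\eta^*/\eta)^{3/2}\mu(\eta^*,t)-K\mu(\eta,t)\Bigr].
\]
We have $h(\xi e^\eta)=H(\zeta(t)e^\eta,t)$, so Proposition~\ref{param} allows us to take $t$ as a variable. On $\{0\}\times[0,\frac12]$ we have $\eta^*/\eta=\kappa\ge1$, and the bracket is holomorphic in $(\eta,t)$ near this segment. It vanishes for $\eta=0$ and also for $t=0$. Hence there are an absolute $\delta>0$ and a function $f$, holomorphic near $[0,\delta]\times[0,\frac12]$, such that
\begin{equation}\label{near}
\Lambda(\eta)-K\lambda_t(\eta)=t^3\eta^{5/2}f(\eta,t),\qquad0\le\eta\le\delta .
\end{equation}
On the other hand,
\begin{equation}\label{far}
\Lambda(\eta)-K\lambda_t(\eta)=O(t^3\eta e^{2\eta}),\qquad\eta\ge\delta .
\end{equation}
For $\eta\le\eta_0$, this follows from $|\lambda_t'|\le et^2$, from $\omega=1+O(t)$, and from the bound $0\le\eta^*-\eta\le te^{2\eta}$ given by (\ref{hbound}). For $\eta>\eta_0$, it follows from $|\lambda_t(\eta)|\le et^2\eta$ and $te^{2\eta}\ge1$.

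For $n\ge4$, the range (\ref{far}) contributes $O(t^3\beta^ne^{-\delta n/2})$ to $I_n-M_n$. Expanding $f=\sum f_j(t)\eta^j$ in (\ref{near}), we obtain
\[
I_n-M_n=t^3\beta^n\Bigl(\sum_{j<N}f_j(t)\,\Gamma(j+\tfrac72)\,n^{-j-7/2}+O_N(n^{-N-7/2})\Bigr).
\]
Division by $M_n$ gives the stated expansion, with $\frac12I_n$ in place of $\ta_n$.

If $k\notin\{4,6,8\}$, then Proposition~\ref{oriented}, Theorem~\ref{achiral}(ii) and $\beta\ge ep$ give
\[
\frac{2\ta_n-I_n}{M_n}=O\bigl(p^{1-\lfloor n/2\rfloor}n^{5/2}e^{-n/2}\bigr).
\]
This is absorbed in the error term, because $n\ge4$. For $k=4,6,8$ the same ratio is exponentially small in $n$, because $\sigma>\xi$.

Finally, $H=tz^2/2+O(t^2)$ and $\zeta(0)=1/e$. So, to first order in $t$,
\[
\omega=1,\qquad K=1+\tfrac32e^{-2}t,\qquad\eta^*=\eta+e^{-2}t(\eta+\eta^2+\cdots).
\]
By Lemma~\ref{kernel}(b), $f(0,0)=e^{-2}(\frac32-\frac1{30})\mu(0,0)$. Therefore
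\[
d_1(0)=\frac{\Gamma(7/2)f(0,0)}{\Gamma(5/2)\mu(0,0)}=\frac{11}{3e^2}.\qedhere
\]
\end{proof}

For fixed $k$ we recover (\ref{old}), with $\overline\alpha=b(\xi)\kappa^{3/2}/(p^2\sqrt{2\pi})$. Since $d_1(0)\ne0$, the relative error $O(1/m)$ of the leading term is best possible. The theorem is false for $n=3$. Indeed, three polygons either share an edge or form a chain, so $\ta_3=1+\lfloor k/2\rfloor$, whereas $\frac12M_3\sim k/4$ as $k\to\infty$.

The theorem also locates the range in which symmetries begin to affect the count.

\begin{cor}
Let $a_n$ be the number of $k$-gonal 2-trees on $n$ labelled polygons. If $k\to\infty$, $n\ge4$ and $n/k\to c\in[0,\infty)$, then $n!\,\ta_n/a_n\to\exp(c/(2e^2))$.
\end{cor}
\begin{proof}
By \cite[Section 4]{LLL}, $2a_n-m^{n-2}$ equals $1$ for odd $k$ and $(n+1)^{n-2}$ for even $k$. So $2a_n\sim m^{n-2}$. Also $\kappa\to1$ and $m\log\omega(\xi)=(n+t)\bigl(t/(2e^2)+O(t^2)\bigr)$.
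\end{proof}

We end with the expansion of $\xi_p$ in powers of $1/p$. In \cite{LLL} it is derived by formal Lagrange inversion, and its coefficients are evaluated as sums over integer partitions. Its convergence is stated there without an estimate, which Proposition~\ref{param} supplies.

\begin{prop}
For every $p\ge1$ we have $\xi_p=\sum_{j\ge1}c_jp^{-j}$, where
\[
c_j=\sum_{l\ge1}\frac{e^{-l}}l\,[z^{l-1}t^{j-1}]\,e^{-lH(z,t)},\qquad|c_j|\le\tfrac12(1.02)^{1-j}.
\]
\end{prop}
\begin{proof}
By Lagrange inversion, $[v^l]Z=\frac1l[z^{l-1}]e^{-lH}$. Hence $c_j=[t^{j-1}]\zeta(t)$. The function $\zeta$ is holomorphic and bounded by $\frac12$ for $|t|<1.02$, so Cauchy's inequality applies.
\end{proof}

\begin{rem}
The case $p=1$ justifies the formula $1/\sum_jc_j$ given in \cite{LLL} for Otter's constant, and shows that this series converges geometrically.
\end{rem}

\end{document}
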